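\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{\Large\bf The tail problem for growth rates that change sign}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We identify the small diffusion limit of reaction-diffusion equations with a sublinear death term acting below an exponentially small survival threshold, when the growth rate changes sign. For $C^2$ rates and initial densities with bounded prefactors, the Hopf--Cole transform converges to the minimal solution of a Hamilton--Jacobi free boundary problem with Dirichlet and state constraint conditions. This holds even if that problem has several solutions. The only restriction on the threshold is that it is not a local maximum value of the initial profile in the region of growth.

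For Lipschitz rates and general data, every limit satisfies both boundary conditions. The uniqueness conjectured by Mirrahimi, Barles, Perthame and Souganidis holds for all thresholds outside a countable set, and it can fail on any prescribed bounded countable set. Examples show that none of the assumptions of the convergence theorem can be dropped. In particular, for a Lipschitz rate the limit may depend on the exponent of the death term.
\end{abstract}

\noindent{\bf AMS Class. No}: 35B25, 35K57, 49L25, 92D15

\section{Introduction}

We determine the limit, as $\e\to0$, of the solutions to
\begin{equation}\label{eq:n}
\begin{cases}
n_{\e,t}-\e\Delta n_\e=\frac1\e\big(Rn_\e-\beta_\e^{1-\gamma}n_\e^{\gamma}\big)&\text{in }\R^d\times(0,\infty),\\
n_\e=e^{u^0_\e/\e}&\text{on }\R^d\times\{0\},
\end{cases}
\end{equation}
when the growth rate $R=R(x)$ is allowed to change sign. Here $\gamma\in(0,1)$, and $\beta_\e=e^{u_m/\e}$ is a survival threshold. The last term dominates when $n_\e\ll\beta_\e$ and causes local extinction in finite time \cite{EK}. It was proposed in \cite{PG}, with $\gamma=1/2$, to remove from population models the exponentially small tails that represent less than one individual and can nevertheless colonize distant favorable regions. See \cite{Ja,MRT} for other approaches to this ``tail problem''.

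The natural unknown is $u_\e=\e\ln n_\e$, which solves, where $n_\e>0$,
\begin{equation}\label{eq:ue}
u_{\e,t}-\e\Delta u_\e-|Du_\e|^2=R-e^{(1-\gamma)(u_m-u_\e)/\e}.
\end{equation}
As in \cite{MBPS}, we always assume that
\begin{gather}
R\text{ and }u^0\text{ are bounded and Lipschitz continuous in }\R^d,\label{as:R}\\
u^0_\e\in C(\R^d),\qquad u^0_\e\le C,\qquad u^0_\e\to u^0\text{ locally uniformly.}\label{as:data}
\end{gather}
Set $Q=\R^d\times[0,\infty)$ and $a\vee b=\max(a,b)$. The formal limit of \eqref{eq:ue} is the free boundary problem
\begin{equation}\label{eq:hj}
u_t=|Du|^2+R\ \text{ in }\Omega=\{u>u_m\},\qquad u=-\infty\ \text{ outside }\cK=\{u\ge u_m\}.
\end{equation}

By a \emph{solution} of \eqref{eq:hj} we mean an upper semicontinuous function $u:Q\to\{-\infty\}\cup[u_m,\infty)$, bounded above for bounded times, that satisfies two conditions. The first contains the Dirichlet condition on $\partial\Omega$ and the initial condition:
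\begin{equation}\label{eq:D}
u\vee u_m\in C(Q),\qquad u(\cdot,0)\le u^0\ \text{ with equality in }\{u^0>u_m\}.
\end{equation}
The second is the state constraint condition \cite{So}:
\begin{equation}\label{eq:SC}
\text{for $t>0$, $u$ is a viscosity supersolution in $\Omega$ and a viscosity subsolution on $\cK$.}
\end{equation}
Thus $\phi_t\le|D\phi|^2+R$ at every local maximum of $u-\phi$ relative to the closed set $\cK$. The subsolution inequality is the one that reaches the boundary because the underlying control problem is a maximization; in \cite{MBPS} the two inequalities are displayed the other way round. No regularity of $\Omega$ is required. Uniqueness always refers to $u\vee u_m$, that is, to $\Omega$ and the values of $u$ in it. In \cite{MBPS} one also has $\cK=\overline\Omega$, and our statements about uniqueness hold with or without this requirement.

Mirrahimi, Barles, Perthame and Souganidis \cite{MBPS} identified the limit of $u_\e$ when $R\le0$ and, under nondegeneracy conditions on $u^0$, when $R$ is constant or $\inf R>0$. For general $R$ they obtained an upper and a lower bound. They conjectured that these bounds coincide and that the two boundary conditions together imply uniqueness. They also left open whether the limits of $u_\e$ satisfy these conditions.

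The closest later work is that of Champagnat, M\'el\'eard, Mirrahimi and Tran \cite{CMMT}, on a stochastic branching model with a rate of arbitrary sign. They bound the exponent of the population size by two constrained variational problems, of a type that goes back to \cite{BBHHR,Ma}. They show that, for almost every threshold, the two bounds agree almost everywhere. They also show that the upper one is the unique solution of the Dirichlet problem in the set where it exceeds the threshold. In that result the domain is prescribed by the variational formula, and the limit at the remaining thresholds is not identified.

We answer the following questions for \eqref{eq:n}.
\begin{itemize}
\item \emph{Do the limits of $u_\e$ satisfy both boundary conditions?} They always do (Theorem \ref{th:lip}).
\item \emph{Do these conditions determine the pair $(u,\Omega)$?} They do for all $u_m$ outside a countable set (Theorem \ref{th:lip}). This is optimal, even for smooth data (Appendix \ref{ap:nonuniq}).
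\item \emph{When there are several solutions, which one is selected?} If $R\in C^2$ and $u^0_\e\le u^0+C\e$, it is the minimal one, provided $u_m$ is not a local maximum value of $u^0$ in $\{R>0\}$. This is our main result, Theorem \ref{th:main}.
\item \emph{Is the limit independent of $\gamma$?} It is in the situations just described, but not in general (Appendix \ref{ap:sharp}).
\end{itemize}

The obstruction to uniqueness is a bottleneck: a population declines in $\{R<0\}$ and reaches $\{R>0\}$ exactly at the threshold. Its fate is not visible at the exponential scale. It is decided in a layer of width $\e^{2/3}$ around $\{R=0\}$, where survival requires $n_\e/\beta_\e$ to be at least of order $\e^{-2/(3(1-\gamma))}$. We show that for a $C^2$ rate the prefactor gained on the way is at most of order $\e^{-1/2}$, in every dimension.

Our barriers are built from a backward control problem with a running maximum cost. This way of removing a state constraint is due to Altarovici, Bokanowski and Zidani \cite{ABZ}, and the resulting formula resembles, after time reversal, the one for Fisher--KPP fronts \cite{Fr,ES}. We glue barriers by adding exponentials, as is done for lower bounds in \cite{MBPS} following \cite{BJ}.

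Section \ref{sec:lip} treats Lipschitz rates, Section \ref{sec:smooth} treats $C^2$ rates, and Section \ref{sec:conc} summarizes the results. The Appendix contains the counterexamples and the proof of a geometric lemma.

We end with some notation. We write $\overline u$ for the upper half-relaxed limit of $u_\e$, and use standard facts on viscosity solutions from \cite{Ba}. Subtracting $u_m$ from the data, we take $u_m=0$ in all proofs. Then \eqref{eq:n} reads
\begin{equation}\label{eq:L}
\cL n_\e+n_\e^\gamma=0,\qquad \cL n=\e n_t-\e^2\Delta n-Rn.
\end{equation}
Since $n\mapsto n^\gamma$ is nondecreasing, the comparison principle holds for bounded continuous nonnegative sub- and supersolutions of \eqref{eq:L} in the sense of distributions. We set $p=1/(1-\gamma)$ and $\lambda=\e^{2/3}$.

\section{Lipschitz continuous rate}\label{sec:lip}

For an $H^1$ trajectory $\xi$ let
\[
A_{s,\tau}(\xi)=\int_s^\tau\Big(\frac{|\dot\xi|^2}{4}-R(\xi)\Big),\qquad J_s(\xi)=u^0(\xi(0))-A_{0,s}(\xi).
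\]
We call $\xi:[0,t]\to\R^d$ \emph{admissible} if $J_s\ge u_m$ for all $s\in[0,t]$, and \emph{strictly admissible} if $J_s>u_m$ for all such $s$. With $\sup\emptyset=-\infty$, define
\begin{align*}
V^+(x,t)&=\sup\{J_t(\xi):\ \xi\text{ admissible},\ \xi(t)=x\},\\
V^-(x,t)&=\sup\{J_t(\xi):\ \xi\text{ strictly admissible},\ \xi(t)=x\},
\end{align*}
and $\Omega^\pm=\{V^\pm>u_m\}$. These are the analogues of the value functions of \cite{CMMT}.

\begin{theorem}\label{th:lip}
Assume \eqref{as:R}.
\begin{enumerate}
\item[(i)] Every solution of \eqref{eq:hj} satisfies $V^-\le u\le V^+$. The upper semicontinuous envelope of $V^-$ and $V^+$ are solutions. So is the function equal to $V^+$ in $\overline{\Omega^+}$ and to $-\infty$ elsewhere.
\item[(ii)] Assume \eqref{as:data}. Every sequence $\e\to0$ has a subsequence for which there is a solution $u$ such that $u_\e\vee u_m\to u\vee u_m$ locally uniformly in $Q$, and $\overline u=u$ for $t>0$.
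\item[(iii)] There are $\mu_\e\to0$ such that, for the data $u^0_\e=u^0\pm\mu_\e$, we have $u_\e\vee u_m\to V^\pm\vee u_m$ locally uniformly in $Q$.
\item[(iv)] The following are equivalent: {\rm(a)} $V^-\vee u_m=V^+\vee u_m$; {\rm(b)} \eqref{eq:hj} has a unique solution; {\rm(c)} $u_\e\vee u_m$ converges for all data satisfying \eqref{as:data}. Given $R$ and $u^0$, they hold for all $u_m$ outside an at most countable set.
\end{enumerate}
\end{theorem}

We call $u_m$ \emph{regular} when the conditions in (iv) hold. We make two remarks before the proof.

First, (a) is the equality conjectured in \cite{MBPS}. Theorem 3.1 there states, for $\gamma=1/2$ and a function $U[\cdot]$ defined by an iterative procedure, that the half-relaxed limits of $u_\e$ lie between $U[u^0-\mu]+\mu$ and $U[u^0]$ for every $\mu>0$. The upper bound and (iii) give $V^+\vee u_m\le U[u^0]\vee u_m$. The lower bound, applied to $u^0+\mu$, together with (i) and (ii), gives the opposite inequality for $t>0$ as $\mu\to0$; see \eqref{eq:mu} below. It then follows from \eqref{eq:mu} that $U[u^0-\mu]\vee u_m\to V^-\vee u_m$.

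Second, irregular thresholds can be located. Consider the assumption
\begin{equation}\label{as:max}
u^0\text{ has no local maximum at a point $x$ with }u^0(x)=u_m\text{ and }R(x)>0.
\end{equation}
It follows from the nondegeneracy condition imposed in \cite[Section 5]{MBPS} for positive rates. For $y\in\partial\{R>0\}$ let
\[
w(y,t)=\sup\{J_t(\xi):\ \xi(t)=y,\ R(\xi)\le0\text{ on }[0,t]\},
\]
which is nondecreasing in $t$ because $R(y)=0$.

\begin{proposition}\label{pr:crit}
Assume \eqref{as:R} and \eqref{as:max}. If $u_m$ is not regular, then $w(y,\cdot)=u_m$ on an interval of positive length for some $y\in\partial\{R>0\}$. In particular, $u_m$ is regular if $R\le0$, or if $R>0$ on $\{u^0\ge u_m\}$.
\end{proposition}

The proofs rely on the following backward problem. Fix $T>0$ and a Lipschitz function $g\ge0$ that equals a constant $\Gamma>(T+1)\|R\|_\infty$ outside a compact set. For $-1\le s\le T$ let
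\begin{equation}\label{eq:psi}
\psi_g(x,s)=\inf_{\xi(s)=x}\ \max\Big\{\max_{s\le\tau\le T}A_{s,\tau}(\xi),\ A_{s,T}(\xi)+g(\xi(T))\Big\}.
\end{equation}
This is the least level from which one can start at $(x,s)$, remain nonnegative, and finish above $g$.

\begin{lemma}\label{le:psi}
Let $\psi=\psi_g$.
\begin{enumerate}
\item[(a)] The infimum is attained, $\psi$ is nonnegative, bounded and Lipschitz continuous, and $\psi(\cdot,T)=g$. Given $\eta>0$, for large $|x|$ we have $\psi\ge\Gamma-(T+1)\|R\|_\infty$ and $\psi_{g+\eta}=\psi+\eta$.
\item[(b)] If $g\ge V^-(\cdot,T)$, then $u^0\le\psi(\cdot,0)$. If $g>V^+(\cdot,T)$, then $u^0<\psi(\cdot,0)$.
\item[(c)] We have $\psi_t\ge|D\psi|^2+R$ a.e. in $\{\psi>0\}$. If $R\in C^2$, then $\Delta\psi$ is locally bounded above in $\{\psi>0,\ t<T\}$, in the sense of distributions.
\item[(d)] For each $\delta>0$ there is a smooth $G$ on $\R^d\times[0,T]$, with bounded derivatives, such that
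\[
\psi-3\delta\le G\le\psi-\delta,\qquad G_t-|DG|^2-R\ge\frac{\delta}{4T}\ \text{ on }\{G\ge-\delta/2\}.
\]
\end{enumerate}
\end{lemma}

\begin{lemma}\label{le:comp}
Assume \eqref{as:R} and \eqref{as:data}. Every sequence $\e\to0$ has a subsequence along which $u_\e\vee0$ converges locally uniformly in $Q$. The limits equal $u^0\vee0$ at $t=0$. Their local modulus of continuity depends only on the bounds in \eqref{as:R} and \eqref{as:data}. Moreover $\overline u(\cdot,0)\le u^0$.
\end{lemma}

Both lemmas are proved at the end of the section.

\begin{proof}[Proof of Theorem \ref{th:lip}]
Admissible trajectories with bounded endpoints are bounded in $H^1$, and $J_s$ is weakly upper semicontinuous. Hence $V^+$ is upper semicontinuous and is attained when finite. If $V^\pm_\mu$ correspond to $u^0+\mu$, the same compactness and the definitions give, as $\mu\searrow0$,
\begin{equation}\label{eq:mu}
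V^+\le V^-_\mu\le V^+_\mu\searrow V^+,\qquad V^-\ge V^+_{-\mu}\ge V^-_{-\mu}\nearrow V^-.
\end{equation}

\emph{Step 1: every solution satisfies $u\ge V^-$.} Let $\xi$ be strictly admissible; by density we may take it smooth. Put $v=u\vee0$ and $f(s)=v(\xi(s),s)$, so that $f$ is continuous and $f(0)=J_0>0$. We argue as in \cite[Appendix B]{MBPS}. Suppose that $f-\phi$ has a strict local minimum at a time $\bar s>0$ with $f(\bar s)>0$. For small $\alpha$, the function $v(y,s)-\phi(s)+|y-\xi(s)|^2/(2\alpha)$ has a local minimum at a point of $\Omega$ close to $(\xi(\bar s),\bar s)$. There, with $q=(y-\xi(s))/\alpha$,
\[
\phi'\ge|q|^2-q\cdot\dot\xi+R(y)\ge R(y)-|\dot\xi|^2/4.
\]
So $f'\ge J'$ in the viscosity sense while $f>0$. As $J>0$, the function $f$ never vanishes, and $f\ge J$.

\emph{Step 2: every solution satisfies $u\le V^+$.} Fix $(x_0,T)$ and $\eta>0$. Let $b=V^+(x_0,T)+\eta$ if this is finite, and $b=0$ otherwise. For large $\Gamma$ and $\Lambda$, the function $g=\min(\Gamma,b+\Lambda|x-x_0|)$ satisfies $g>V^+(\cdot,T)$. By Lemma \ref{le:psi}, with $\Gamma$ large and $\delta$ small, we have $u\le G$ at $t=0$, and $u<G$ for large $|x|$ and $t\le T$. Choose $C>0$ with $G_t-|DG|^2-R>-C$ everywhere.

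Suppose that $u\le G$ at time $s_0$. The subsolution inequality gives $u\le G+C(t-s_0)$ afterwards, so $u\le G+\delta/2$ for $s_0\le t\le s_0+\delta/(2C)$. At a positive maximum of $u-G$ in this strip we would have $u\ge0$, and hence $G\ge-\delta/2$. This contradicts \eqref{eq:SC} and Lemma \ref{le:psi}(d). So $u\le G$ in the strip, and by iteration up to time $T$. Thus $u(x_0,T)\le b-\delta$. If $b=0$, this means $u(x_0,T)=-\infty$. Otherwise we let $\eta\to0$.

\emph{Step 3: proof of (ii).} Take a subsequence as in Lemma \ref{le:comp}. Let $u=\overline u$ where $\overline u\ge0$, and $u=-\infty$ elsewhere. Then \eqref{eq:D} holds. We claim that
\begin{equation}\label{eq:ext}
\text{if $n_\e\to0$ uniformly near $(x,t)$ and $t>0$, then }\overline u(x,t)=-\infty.
\end{equation}
Otherwise $\overline u-\phi$ has a strict local maximum arbitrarily close to $(x,t)$ for some quadratic $\phi$. At nearby maxima of $u_\e-\phi$, \eqref{eq:ue} gives $\phi_t-\e\Delta\phi-|D\phi|^2-R\le-n_\e^{\gamma-1}\to-\infty$, which is absurd.

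By \eqref{eq:ext}, $u=\overline u$ for $t>0$. The last term in \eqref{eq:ue} is negative, so $u$ is a subsolution wherever it is finite. That term tends to zero locally uniformly in $\{u>0\}$, so $u$ is a supersolution there.

\emph{Step 4: proof of (iii).} For $0<|\mu|\le1$, consider the limits of $u_\e\vee0$ for the data $u^0_\e=u^0+\mu$. They lie between $V^-_\mu\vee0$ and $V^+_\mu\vee0$ by Steps 1--3, and they are equicontinuous by Lemma \ref{le:comp}. By \eqref{eq:mu} they converge locally uniformly to $V^\pm\vee0$ as $\mu\to0^\pm$. A diagonal argument gives (iii). We also see that $V^\pm\vee0$ are continuous, and that they are supersolutions in $\Omega^\pm$.

\emph{Step 5: end of the proof of (i).} Only the subsolution property remains. Let $\phi$ touch $V^+$ from above at $(x,t)\in\{V^+\ge0\}$, $t>0$, and let $\xi$ be optimal. Since $V^+(\xi(s),s)\ge J_s$, for $s$ close to $t$ we have $\phi(x,t)-\phi(\xi(s),s)\le J_t-J_s$. Therefore
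\[
\int_s^t\big(\phi_t-|D\phi|^2-R\big)\le\int_s^t\Big(\phi_t+D\phi\cdot\dot\xi+\frac{|\dot\xi|^2}4-R\Big)\le0
\]
along $\xi$, and $V^+$ is a subsolution. The envelope of $V^-=\sup_{\mu>0}V^+_{-\mu}$ is then a subsolution too.

The same computation applies to the restriction of $V^+$ to $\overline{\Omega^+}$ if each point of this set has an optimal trajectory inside it. By compactness it suffices to consider an admissible $\xi$ with $J_t>0$, and to show that $(\xi(s),s)\in\overline{\Omega^+}$ whenever $J_s=0$. Let $\sigma=\inf\{\tau>s:R(\xi(\tau))>0\}<t$. On $[s,\sigma]$ the function $J$ is nonincreasing and nonnegative, so $J=0$ and $\xi$ is constant there. Delete this interval, follow $\xi$ to a time close to $\sigma$ at which $R(\xi)>0$, and rest briefly. This produces points of $\Omega^+$ arbitrarily close to $(\xi(s),s)$.

\emph{Step 6: proof of (iv).} By (i), (a) is equivalent to (b), and by (ii) it implies (c). If (a) fails, alternating the two families of data in (iii) contradicts (c). Finally, at each point the function $\mu\mapsto V^+_\mu\vee0$ is nondecreasing, with left limit $V^-_\mu\vee0$. Hence, for all but countably many $\mu$, these two continuous functions agree at all rational points of $Q$, and so everywhere. Changing $\mu$ amounts to changing the threshold.
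\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:crit}]
Assume that there is no such interval. Let $\xi$ be admissible, with $J_t>0$ and $\xi(t)=x$. Since $V^-\vee0$ is continuous, it suffices to show that $V^-(x,t+h)\ge J_t$ for arbitrarily small $h\ge0$. If $R(\xi)\le0$ throughout, then $J$ is nonincreasing and $\xi$ is strictly admissible. Otherwise let $\sigma=\inf\{s:R(\xi(s))>0\}$ and $y=\xi(\sigma)$.

If $J_\sigma>0$, insert a rest of length $h$ at a time close to $\sigma$ at which $R(\xi)>0$. The new trajectory is strictly admissible.

If $J_\sigma=0$, it suffices to reach $y$ at time $\sigma+h$ by a strictly admissible trajectory and then to follow $\xi|_{[\sigma,t]}$. If $R(y)>0$, then $\sigma=0$, and \eqref{as:max} gives points $z$ close to $y$ with $u^0(z)>0$. We travel from $z$ to $y$ with speed $2\sqrt R$, which keeps $J$ constant. If $R(y)=0$, then $y\in\partial\{R>0\}$ and $w(y,\sigma)\ge0$. Hence $w(y,\sigma+h)>0$ for all $h>0$, and nearly optimal trajectories for $w$ are strictly admissible.
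\end{proof}

\begin{proof}[Proof of Lemma \ref{le:psi}]
Minimizers exist by weak compactness, and they have uniformly bounded energy. For large $|x|$ they therefore end where $g=\Gamma$. The second term in \eqref{eq:psi} is then the larger one, because $A_{\tau,T}\ge-(T+1)\|R\|_\infty$. This gives the statements for large $|x|$. Translating trajectories shows that $\psi$ is Lipschitz continuous in $x$. Part (b) is a restatement of the definitions.

Concatenation of trajectories shows that \eqref{eq:psi} remains true with $(T,g)$ replaced by $(s+h,\psi(\cdot,s+h))$. Let
\[
\Phi_h(x,s)=\min_{\xi(s)=x}\big\{A_{s,s+h}(\xi)+\psi(\xi(s+h),s+h)\big\}.
\]
Comparison with the constant trajectory gives $|\Phi_h(x,s)-\psi(x,s+h)|\le Ch$, and $\int|\dot\xi|^2\le Ch$ for the minimizers. Hence
\[
\Phi_h\le\psi\le\max(Ch,\Phi_h).
\]
So $\psi$ is Lipschitz continuous in time, and $\psi=\Phi_h$ where $\psi>Ch$. At a point of differentiability in $\{\psi>0\}$, the straight trajectory with velocity $-2D\psi$ then gives $\psi_t\ge|D\psi|^2+R$. If $R\in C^2$, perturbing a minimizer by $\pm(1-(\tau-s)/h)z$ gives, locally,
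\[
\Phi_h(x+z,s)+\Phi_h(x-z,s)-2\Phi_h(x,s)\le C|z|^2/h.
\]
This proves (c).

For (d), let $\psi^r$ be a mollification of $\psi$ at scale $r$ that uses only earlier times, and set $G=\psi^r-2\delta+\delta t/(2T)$. For small $r$ the two-sided bound holds. If $G\ge-\delta/2$ at a point, then $\psi\ge\delta/2$ there, and $\psi>0$ within distance $r$. By (c) and Jensen's inequality, $G_t\ge|DG|^2+R-Cr+\delta/(2T)$ at that point.
\end{proof}

\begin{proof}[Proof of Lemma \ref{le:comp}]
Let $v_\e=\e\ln(1+n_\e)$, so that $|v_\e-u_\e\vee0|\le\e\ln2$. The function $M=1+n_\e$ satisfies $|\e M_t-\e^2\Delta M|\le C_0M$ with $C_0=\|R\|_\infty+1$. Hence $0\le v_\e\le K$ for $t\le T$, for some $K$, and
\[
|v_\e(x,s+h)-H(x,h)|\le C_0h,\qquad H(\cdot,h)=\e\ln\big(e^{\e h\Delta}e^{v_\e(\cdot,s)/\e}\big).
\]
Let $\nu$ be the probability measure proportional to $\exp\big(\e^{-1}(v_\e(y,s)-|x-y|^2/4h)\big)\,dy$. Its density with respect to the heat kernel is at most $e^{K/\e}$. Thus $\int e^{|x-y|^2/(8\e h)}d\nu\le2^{d/2}e^{K/\e}$, and $\int|x-y|^2d\nu\le Ch$ by Jensen's inequality. Differentiating $H$ gives $|DH|\le Ch^{-1/2}$ and $|H_h|\le Ch^{-1}$. Therefore
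\[
|v_\e(x,t)-v_\e(x',t')|\le C\big(h+h^{-1/2}|x-x'|+h^{-1}|t-t'|\big)\quad\text{if }|t-t'|\le h\le\min(t,t').
\]
For $s=0$, Laplace's method gives $|v_\e(x,t)-u^0(x)\vee0|\le Ct+o(1)$ locally uniformly in $Q$. Applied to $n_\e\le e^{\|R\|_\infty t/\e}e^{\e t\Delta}n_\e(\cdot,0)$, it gives $\overline u\le u^0+Ct$. The lemma follows from the Arzel\`a--Ascoli theorem.
\end{proof}

\section{Smooth rate}\label{sec:smooth}

We now assume that
\begin{equation}\label{as:smooth}
R\in C^2(\R^d)\qquad\text{and}\qquad u^0_\e\le u^0+C\e,
\end{equation}
and identify the limit whether or not $u_m$ is regular. Nothing is assumed about the sign of $R$ or about its zero set.

\begin{theorem}\label{th:main}
Assume \eqref{as:R}, \eqref{as:data}, \eqref{as:max} and \eqref{as:smooth}, and let $\gamma\in(0,1)$. Then, as $\e\to0$,
\[
u_\e\vee u_m\to V^-\vee u_m\qquad\text{locally uniformly in }Q.
\]
In particular $u_\e\to V^-$ locally uniformly in $\Omega^-$. Moreover $u_\e\to-\infty$ locally uniformly in $\{t>0,\ R\ne0\}\setminus\overline{\Omega^-}$.
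\end{theorem}

The second condition in \eqref{as:smooth} covers $u^0_\e=u^0$ and, more generally, initial densities $a(x)e^{u^0/\e}$ with $a$ positive, continuous and bounded. By Theorem \ref{th:lip}(iii) it cannot be omitted at an irregular threshold. Appendix \ref{ap:sharp} shows that \eqref{as:max} and the smoothness of $R$ cannot be omitted either.

The barrier near a bottleneck is a function of the Agmon distance to $\{R\ge0\}$. It is described in the next lemma, which is proved in Appendix \ref{ap:rho}.

\begin{lemma}\label{le:rho}
Let $R\in C^2$, $R(y)=0$ and $DR(y)\ne0$. There are a ball $B$ centered at $y$ and $\rho\in C^1(B)$ such that $\rho=0$ in $\{R\ge0\}$, while in $\{R<0\}$ the function $\rho$ is positive and $C^2$, with
\[
|D\rho|^2=-R,\qquad 0\le\Delta\rho\le|D\rho|^2/\rho.
\]
For every $h>0$, each $x$ close enough to $y$ can be joined to $y$, in time at most $h$, by a trajectory with $A_{0,\tau}\le\rho(x)$ for all $\tau$.
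\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:main}]
By Theorem \ref{th:lip}, the first claim only requires an upper bound. Fix $x_0$, $T>0$ and $\eta>0$. For large $\Gamma$ and $\Lambda$, the function
\[
g(x)=\min\big(\Gamma,\ (V^-(x_0,T)\vee0)+\eta+\Lambda|x-x_0|\big)
\]
satisfies $g\ge\eta$ and $g\ge V^-(\cdot,T)$. We use two backward functions,
\[
\psi=\psi_g\le\hat\psi=\psi_{g+\eta}.
\]
By Lemma \ref{le:psi}, $u^0\le\psi(\cdot,0)$, and $E=\{\psi=\hat\psi,\ t\ge0\}$ is a compact subset of $\R^d\times[0,T)$. Away from $E$, the function $\hat\psi$ provides a barrier with room to spare. Near $E$ we need a sharp one. The key point, which we prove at the end of the section, is that $\psi$ is explicit and stationary near the zeros of $\hat\psi$.

\begin{lemma}\label{le:loc}
Let $\hat\psi(y,s)=0$ with $s\ge0$. Then one of the following holds.
\begin{enumerate}
\item[(i)] $R(y)>0$, and $\psi=0$ near $(y,s)$.
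\item[(ii)] $R(y)=0$, $DR(y)\neq0$, and $\psi(x,t)=\rho(x)$ near $(y,s)$, with $\rho$ as in Lemma \ref{le:rho}.
\end{enumerate}
\end{lemma}

By compactness, $E$ has a bounded, relatively open neighborhood $\cD=\cO\cup\cO'$ in $\R^d\times[0,T)$ of the following form. The set $\cO$ contains $\{\hat\psi=0\}$ and is a finite union of neighborhoods given by Lemma \ref{le:loc}. The closure of $\cO'$ is contained in $\{\psi>0,\ t<T\}$. In $\cO$ we have $\{\psi=0\}=\{R\ge0\}$.

\emph{Step 1: the barrier near $E$.} Let $I$ be the modified Bessel function of order zero. It satisfies $I''+I'/r=I$, $I(0)=1$, $I'(0)=0$ and
\[
0\le I'\le I,\qquad c(1+r)^{-1/2}e^r\le I(r)\le e^r,\qquad I'/I,\ I''/I=1+O(1/r)\ \text{ as }r\to\infty.
\]
For $K>0$ and $a>0$ define in $\cD$
\[
W_1=ae^{Kt}\times\begin{cases}\lambda^{-p}\,I(\psi/\e)&\text{where }\psi>0,\\ (R+\lambda)^{-p}&\text{where }\psi=0.\end{cases}
\]
This function is locally Lipschitz continuous. We claim that for $K$ large, then any sufficiently small $a$, and small $\e$,
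\begin{equation}\label{eq:W1}
\cL W_1\ge-\tfrac12W_1^\gamma\qquad\text{in }\cD\cap\{t>0\}.
\end{equation}

In $\cO'$ the function $\psi$ is bounded below by a positive constant. By Lemma \ref{le:psi}(c),
\[
\frac{\cL W_1}{W_1}=\e K+\frac{\psi_tI'-|D\psi|^2I''-\e\Delta\psi\,I'}{I}-R\ge\e(K-C).
\]
We fix $K\ge C$. In $\cO\cap\{R<0\}$ we have $\psi=\rho$. Lemma \ref{le:rho} and the equation for $I$ give
\[
\frac{\cL W_1}{W_1}=\e K+\e\,\frac{I'}{I}\Big(\frac{|D\rho|^2}{\rho}-\Delta\rho\Big)\ge0.
\]
In $\cO\cap\{R>0\}$, since $\e^2=\lambda^3$, we have $\e^2|\Delta W_1|\le C\e^2(R+\lambda)^{-2}W_1\le C(R+\lambda)W_1$. Thus
\[
\cL W_1\ge-C(R+\lambda)W_1=-C(ae^{Kt})^{1-\gamma}W_1^\gamma\ge-\tfrac12W_1^\gamma
\]
for small $a$. Finally, in $\cO$ the set $\{R=0\}$ is a $C^2$ hypersurface, and $\Delta W_1$ is bounded on each side of it. The gradient of $W_1$ vanishes on the side $\{R<0\}$, and $W_1$ decreases into $\{R>0\}$. So the singular part of $-\Delta W_1$ is nonnegative. This proves \eqref{eq:W1}.

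\emph{Step 2: gluing.} Take a smooth $\chi$ with $0\le\chi\le1$ and compact support in $\cD$, equal to $1$ in a relatively open neighborhood $\cD_1$ of $E$. By Lemma \ref{le:psi}(a) there is $\delta>0$ with $\hat\psi\ge\psi+5\delta$ outside $\cD_1$. Let $G$ be given by Lemma \ref{le:psi}(d) for $\hat\psi$, and let $W_2=e^{G/\e}$. Then
\begin{equation}\label{eq:gap}
G\ge\psi+2\delta\qquad\text{outside }\cD_1.
\end{equation}
We have $\cL W_2=(G_t-|DG|^2-R-\e\Delta G)W_2$. For small $\e$ it follows that
\[
\cL W_2\ge\frac{\delta}{8T}W_2\ \text{ on }\{G\ge-\delta/2\},\qquad \cL W_2\ge-CW_2\ge-\tfrac12W_2^\gamma\ \text{ elsewhere}.
\]
Set $W=\chi W_1+W_2$. The difference
\[
\cL(\chi W_1)-\chi\cL W_1=(\e\chi_t-\e^2\Delta\chi)W_1-2\e^2D\chi\cdot DW_1
\]
vanishes in $\cD_1$ and is bounded by $\e^{-C}e^{\psi/\e}$. By \eqref{eq:gap}, it is supported in $\{G>0\}$ and its absolute value is less than $\delta W_2/(8T)$. Therefore
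\[
\cL W\ge-\tfrac12\chi W_1^\gamma-\tfrac12W_2^\gamma\ge-W^\gamma,
\]
and $W$ is a supersolution of \eqref{eq:L} in $\R^d\times(0,T)$.

\emph{Step 3: the initial data.} At $t=0$ we have $n_\e\le C_1e^{u^0/\e}\le C_1e^{\psi/\e}$. Outside $\cD_1$ this is less than $W_2$ by \eqref{eq:gap}. In $\cD_1\cap\{\psi>0\}$,
\[
W_1\ge ca\,\e^{1/2-2p/3}e^{\psi/\e}\ge C_1e^{\psi/\e}
\]
for small $\e$, because $p>1$. In $\cD_1\cap\{\psi=0,\ R\le r_0\}$ we have $W_1\ge a(2r_0)^{-p}\ge C_1$, if $r_0>0$ is chosen small in terms of $a$.

There remains the compact set of $x$ with $(x,0)\in\operatorname{supp}\chi$, $\psi(x,0)=0$ and $R(x)\ge r_0$. Such a point lies in $\cO$, so $u^0\le\psi(\cdot,0)=0$ near it. By \eqref{as:max}, $u^0(x)<0$. Thus $n_\e(\cdot,0)\to0$ uniformly on this set, while $W_1$ is bounded below by a positive constant.

\emph{Step 4: conclusion.} By comparison, $n_\e\le W$ in $\R^d\times[0,T]$ for small $\e$. At $t=T$ we have $\chi=0$, and so $u_\e\le G\le g+\eta$. Hence every limit of $u_\e\vee0$ is at most $(V^-(x_0,T)\vee0)+2\eta$ at $(x_0,T)$. This proves the first claim.

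Now let $(x_0,t_0)\notin\overline{\Omega^-}$ with $t_0>0$, so that $\overline u\le0$ nearby. Suppose that $R(x_0)<0$. If $\overline u(x_0,t_0)=0$, the test function $0$ gives $0\le R(x_0)$. So $\overline u(x_0,t_0)<0$, and \eqref{eq:ext} applies.

If $R(x_0)>0$, choose $T>t_0$ with $(x_0,T)\notin\Omega^-$, and let $\eta=R(x_0)(T-t_0)/2$. The constant trajectory shows that $\hat\psi(x_0,t_0)=0$. In a neighborhood of $(x_0,t_0)$ that does not depend on $a$, we have $W_2\to0$ and $W_1\le ae^{KT}R^{-p}$. Since $a$ is arbitrarily small, $n_\e\to0$ uniformly there, and \eqref{eq:ext} applies again.
\end{proof}

\begin{proof}[Proof of Lemma \ref{le:loc}]
Let $\xi$ be a minimizer for $\hat\psi(y,s)$. Then $A_{s,\tau}(\xi)\le0$ for all $\tau$, and $A_{s,T}(\xi)\le-\eta$. The first property forces $R(y)\ge0$. If $R(y)=0$ and $DR(y)=0$, it gives
\[
|\xi(\tau)-y|^2\le T\int_s^\tau|\dot\xi|^2\le4T\int_s^\tau R(\xi)\le C\int_s^\tau|\xi-y|^2.
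\]
Then $\xi\equiv y$ by Gronwall's lemma, which contradicts the second property. So either $R(y)>0$, or $R(y)=0$ and $DR(y)\ne0$.

Let $h_0=\eta/(\|R\|_\infty+\Lambda^2)$. Since $\eta\le\|R\|_\infty(T-s)$, we have $s+h_0\le T$. For $0\le h\le h_0$,
\[
g(\xi(T-h))-g(\xi(T))-A_{T-h,T}(\xi)\le\int_{T-h}^T\Big(\Lambda|\dot\xi|-\frac{|\dot\xi|^2}4+\|R\|_\infty\Big)\le\eta.
\]
So the delayed trajectory $\xi(\cdot-h)$ shows that $\psi(y,s+h)=0$. Resting at $y$ shows that $\psi(y,t)=0$ for $t\le s$ as well.

If $R(y)>0$, nearby points are joined to $y$ in a short time with speed $2\sqrt R$, that is, with $A\equiv0$. This gives (i). In the other case, the last statement of Lemma \ref{le:rho} gives $\psi(x,t)\le\rho(x)$ near $(y,s)$.

Suppose that this inequality is strict at some $(x,t)$ close to $(y,s)$. Then $R(x)<0$. Let $\zeta$ be a minimizer for $\psi(x,t)$, and let $r$ be the radius of $B$. As long as $\zeta$ stays in $B\cap\{R<0\}$,
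\[
\rho(x)>A_{t,\tau}(\zeta)\ge\max\Big(\rho(x)-\rho(\zeta(\tau)),\ \frac{|\zeta(\tau)-x|^2}{4T}\Big).
\]
So $\zeta$ cannot reach $\{R=0\}$. It cannot reach $\partial B$ if $|x-y|<r/2$ and $\rho(x)<r^2/(16T)$. If it stays in $B\cap\{R<0\}$ until time $T$, then $\psi(x,t)\ge\min g\ge\eta$, which is impossible if $\rho(x)<\eta$. This proves (ii).
\end{proof}

\section{Conclusions}\label{sec:conc}

The Dirichlet and state constraint conditions are satisfied by every limit of \eqref{eq:ue}, and they confine $u$ between $V^-$ and $V^+$. Both extremes are attained. Uniqueness for the limit problem is therefore equivalent to convergence for all data. It holds outside a countable set of thresholds, and in this sense the conjecture of \cite{MBPS} is true. It is false without this exception.

At the exceptional thresholds, under the assumptions of Theorem \ref{th:main}, the equation selects the minimal solution. In biological terms, a population that arrives at a favorable region exactly at the survival threshold dies out, whatever the value of $\gamma$. A corner of the fitness landscape can reverse this conclusion by focusing the population.

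Two points are not settled here. At points of $\{R=0\}\cap\{V^+\ge u_m\}$ outside $\overline{\Omega^-}$, we prove $\overline u\le u_m$ but not $\overline u=-\infty$. We also do not know the least regularity of $R$, between Lipschitz and $C^2$, for which Theorem \ref{th:main} holds.

\appendix

\section{Non-uniqueness}\label{ap:nonuniq}

It is observed in \cite{MBPS} that the two bounds differ in the degenerate case $u^0\equiv u_m$. The following example is smooth and has no such degeneracy.

Let $d=1$ and $u_m=0$. Take $R$ and $u^0$ smooth and bounded, with bounded derivatives, such that $R(x)=x$ on $[-2,2]$, $xR(x)>0$ for $x\ne0$, and
\[
u^0=-x-\tfrac13\ \text{ on }[-1,0],\qquad u^0\le-x-\tfrac13\ \text{ on }[-2,-1],\qquad u^0\le-\tfrac13\ \text{ elsewhere}.
\]
Then \eqref{as:max} holds, and we may arrange that $u^0$ has only simple zeros.

For $x\le0$ let $\rho(x)=\int_x^0\sqrt{-R}$. It equals $\frac23|x|^{3/2}$ on $[-2,0]$, so $u^0\le\rho$, with equality at $x=-1$. Along a trajectory in $\{x\le0\}$, the quantity $J_s-\rho(\xi(s))$ is nonincreasing. Thus no strictly admissible trajectory reaches the origin, and $V^-=-\infty$ for $x\ge0$. On the other hand, the trajectory
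\[
\xi(s)=-(1-s)^2\ \text{ on }[0,1],\qquad \xi(s)=\tfrac12(s-1)^2\ \text{ on }[1,2]
\]
has $J_s=\frac23(1-s)^3$ on $[0,1]$ and $J_s=\frac1{12}(s-1)^3$ on $[1,2]$. Hence $V^+(\frac12,2)\ge\frac1{12}$, and the threshold is not regular. By Theorem \ref{th:lip}(i), there are two different solutions with $\cK=\overline\Omega$.

Now let $\{m_k\}$ be any bounded countable set. Place copies of $(R,u^0+m_k)$ on long disjoint intervals centered at points $x_k$, and interpolate smoothly between them. For thresholds in a bounded set, admissible trajectories on $[0,2]$ have bounded length. If the intervals are long enough, $V^\pm(x_k+\frac12,2)$ for the threshold $m_k$ depend only on the $k$th copy. So none of the $m_k$ is regular.

\section{The assumptions of Theorem \ref{th:main}}\label{ap:sharp}

Throughout this appendix $u_m=0$ and $u^0_\e=u^0$.

\begin{proposition}\label{pr:sharp}
\begin{enumerate}
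\item[(i)] There are a constant rate $R$ and a bounded Lipschitz $u^0$, violating \eqref{as:max}, for which $u_\e\vee0$ does not converge.
\item[(ii)] For $d\ge2$ there are $R$ and $u^0$ satisfying \eqref{as:R} and \eqref{as:max}, with $V^-=-\infty$ in $\{x_1\ge0\}$, such that the following holds. If $(2d-1)(1-\gamma)<4$, then $u_\e\vee0\to0$ in $\{x_1\ge0\}$. If $(d-1)(1-\gamma)>3$, then every limit of $u_\e\vee0$ is at least $1/16$ at $(e_1/4,\,9/8)$.
\end{enumerate}
\end{proposition}

For instance, in dimension $8$ the exponents $\gamma=1/2$ and $\gamma=3/4$ lead to different limits.

Both parts use the same subsolution. Let $\varphi(y)=(1-|y|^2)_+^{2p}$. Since $2p-2=2p\gamma$, a direct computation gives $\Delta\varphi\ge\varphi^\gamma-\mu_0\varphi$ for some $\mu_0>0$. Let the constants $M,\ell>0$ and the smooth functions $\xi(t)$, $j(t)$ satisfy
\begin{equation}\label{eq:bump}
M^{1-\gamma}\ge\frac{\ell^2}{\e^2},\qquad j\ge\frac{\ell|\dot\xi|}2,\qquad j'+\frac{|\dot\xi|^2}4+\frac{\ell|\ddot\xi|}2+\frac{\mu_0\e^2}{\ell^2}\le\min_{|x-\xi|\le\ell}R.
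\end{equation}
Set $\Phi=j-\frac12\dot\xi\cdot(x-\xi)$ and $S=Me^{\Phi/\e}\varphi((x-\xi)/\ell)$. In $\cL S$ the terms containing $D\varphi$ cancel, and $\Phi\ge0$ on the support of $S$. Hence
\[
\cL S\le-\e^2\ell^{-2}Me^{\Phi/\e}\varphi^\gamma\le-S^\gamma,
\]
so $S$ is a subsolution of \eqref{eq:L}.

\begin{proof}[Proof of (i)]
Let $d=1$, $R=1+4\mu_0$ and $u^0(x)=-\omega(|x|)$. Here $\omega$ is bounded, Lipschitz and nondecreasing, and $\omega(r)\ge\min(r,1)$. For a large constant $L$, we let $\omega(r)=r$ and $\omega(r)=Lr$ alternately on intervals that accumulate at $0$ and whose endpoints have ratios tending to infinity.

Along one sequence of $\e$ we have $\omega(\e/2)=\e/2$, and so $n_\e(\cdot,0)\ge1/2$ for $|x|\le\e/2$. The choice $M=1/2$, $\ell=\e/2$, $\xi=0$, $j=t$ in \eqref{eq:bump} gives $u_\e(0,t)\ge t-o(1)$.

Along another sequence, $\omega(\e r)/\e\to Lr$ for each $r>0$, and so $\e^{-1}\int_{-1}^1n_\e(x,0)\,dx\to2/L$. The linear equation then gives $n_\e(\cdot,\e)\le e^R(4\pi)^{-1/2}(2/L)+o(1)$ uniformly. For large $L$ this is less than the stationary solution $R^{-p}$. Hence $u_\e\vee0\to0$ along this sequence.
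\end{proof}

\begin{proof}[Proof of (ii)]
Let $r=|x|$, let $\theta$ be the angle between $x$ and $-e_1$, and set
\[
R=\max\big(-1,\min(1,2(x_1)_+-r)\big),\qquad
u^0=\begin{cases}\frac23\min(r,1)^{3/2}\cos\big(\frac32(\theta-\frac\pi6)_+\big),&x_1\le0,\\ -\min(x_1,1),&x_1>0.\end{cases}
\]
In $\{x_1\le0\}$ we have $|Du^0|^2\le\min(r,1)=-R$, so $J_s\le u^0(\xi(s))$ along trajectories in this half-space. As $u^0=0$ on its boundary, $V^-=-\infty$ in $\{x_1\ge0\}$.

\emph{Extinction.} Let $\kappa=(2d-1)/3$. The angular factor in $u^0$ is $C^1$, concave and nonincreasing on $[0,\pi/2]$. This gives $u^0\Delta u^0\le\kappa|R|$ in $\{x_1<0\}$, in the sense of distributions. Let $F$ solve $F''+\kappa F'/z=F$ with $F(0)=1$ and $F'(0)=0$. Then $F',F''\ge0$ and $F(z)\ge c(1+z)^{-\kappa/2}e^z$. Define
\[
W=a\lambda^{-p}F(u^0/\e)\ \text{ for }x_1\le0,\qquad W=a\Big(\lambda+\frac{x_1}{1+x_1}\Big)^{-p}\ \text{ for }x_1>0.
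\]
For $x_1<0$ we have $\cL W\ge a\lambda^{-p}\e F'\,(\kappa|R|/u^0-\Delta u^0)\ge0$. For $x_1>0$ we have $R\le2x_1/(1+x_1)$. So the computation in Step 1 of the proof of Theorem \ref{th:main} shows that $W$ is a supersolution for small $a$. As in Step 3 of that proof, $W\ge n_\e(\cdot,0)$ for small $\e$ if $\kappa/2<2p/3$, that is, if $(2d-1)(1-\gamma)<4$. The first claim follows.

\emph{Survival.} Assume that $(d-1)/3>p$. Let $Z$ solve
\[
\e Z_t-\e^2\Delta Z+\min(r,1)Z=0,\qquad Z(\cdot,0)=e^{u^0/\e}.
\]
Where $Y=e^{-t}Z-\e^{-p}$ is positive, we have $\cL Y\le-\e(Y+\e^{-p})\le-Y^\gamma$. Hence
\begin{equation}\label{eq:Z}
n_\e\ge e^{-t}Z-\e^{-p}.
\end{equation}

Let $\rho=\frac23r^{3/2}$. Finitely many rotations of the cone $\{\theta\le\pi/6\}$ cover $\R^d$. The sum $\tilde Z$ of the corresponding rotations of $Z$ solves the same equation, and $\tilde Z(\cdot,0)\ge e^{\rho/\e}$ for $r\le1$. Set
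\[
q=\big(r^2+(d^2\e)^{4/3}\big)^{1/4},\qquad b=(1+t/q)^{d-1}.
\]
We have $2\sqrt r\,|Dq|\le1$, $\Delta q\le d/(2q^3)$ and $q^3\ge d^2\e$. Also $\ln b$ is convex and nonincreasing in $q$. Therefore
\[
\frac{b_t-2D\rho\cdot Db}{b}\le\frac{d-1}q,\qquad-\frac{\e\Delta b}b\le\frac1{2q},\qquad\Delta\rho=\frac{d-1/2}{\sqrt r}\ge\frac{d-1/2}q.
\]
So $be^{\rho/\e}$ is a subsolution of the equation for $Z$ in $\{r<1\}$. For small $\e$, on $\{r=1,\ t\le1/8\}$ it is smaller than the supersolution
\[
P=(1-4t)^{-d/2}\exp\Big(\frac1\e\Big(\frac{r^2}{1-4t}-\frac14\Big)\Big).
\]
Thus $\tilde Z\ge be^{\rho/\e}-P\ge c\,\e^{-(d-1)/3}$ for $r\le\lambda$ and $t=1/8$. The average of $Z(\cdot,1/8)$ over $\{r\le\lambda\}$ is then at least $c\,\e^{-(d-1)/3}$ as well.

In the variables $x/\lambda$ and $t/\e^{1/3}$, the equation for $Z$ does not depend on $\e$ on bounded sets. Let $k=\mu_0+5$ and $t_\e=1/8+\e^{1/3}$. The positivity of the Dirichlet heat kernel of a large ball gives $Z(\cdot,t_\e)\ge c\,\e^{-(d-1)/3}$ for $r\le(k+1)\lambda$. By \eqref{eq:Z}, $n_\e(\cdot,t_\e)\ge\e^{-p}$ there.

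Finally, for $\tau=t-t_\e\in[0,1]$, the choice
\[
M=\e^{-p},\qquad\ell=\lambda,\qquad\xi=(k\lambda+\tau^2/4)e_1,\qquad j=\tau^3/16+\lambda\tau
\]
satisfies \eqref{eq:bump}, because $R(\xi)=\xi_1$ and $R$ is $3$-Lipschitz. Hence $u_\e\ge1/16$ at the point $((k\lambda+\frac14)e_1,\,t_\e+1)$, which tends to $(e_1/4,\,9/8)$.
\end{proof}

\section{The proof of Lemma \ref{le:rho}}\label{ap:rho}

Near $y$ the set $\Sigma=\{R=0\}$ is a $C^2$ hypersurface. For $z\in\Sigma$ let $X(\tau,z)$ solve
\[
\ddot X=-2DR(X),\qquad X(0)=z,\qquad\dot X(0)=0.
\]
Then $|\dot X|^2/4=-R(X)$. Set $\theta=\tau^2$ and $Y(\theta,z)=X(\tau,z)$. We have
\[
b:=\partial_\theta Y=\frac{\dot X}{2\tau}=-\int_0^1DR\big(Y(\sigma^2\theta,z)\big)\,d\sigma.
\]
This formula shows first that $Y$, and then that $b$, is $C^1$ up to $\theta=0$. The vector $b(0,z)=-DR(z)$ is transversal to $\Sigma$. So $Y$ is a $C^1$ diffeomorphism from a neighborhood of $(0,y)$ in $[0,\infty)\times\Sigma$ onto a neighborhood of $y$ in $\{R\le0\}$.

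Define $\rho=0$ in $\{R\ge0\}$ and
\[
\rho(X(\tau,z))=A_{0,\tau}(X)=\int_0^\tau2s^2|b(s^2,z)|^2ds=\tfrac23\tau^3|b|^2\big(1+O(\tau^2)\big).
\]
The first variation formula gives $D\rho=\dot X/2=\sqrt\theta\,b$. Hence $|D\rho|^2=-R$ in $\{R<0\}$, and $\rho$ has the stated regularity. Since $b\cdot D\theta=1$,
\[
\Delta\rho=\frac1{2\tau}+O(\tau),\qquad\frac{|D\rho|^2}\rho=\frac3{2\tau}+O(\tau).
\]
This gives the inequalities in a small ball.

If $R(x)<0$, the reversed characteristic joins $x$ to a point $z\in\Sigma$ in time $\tau$, and $A$ increases along it from $0$ to $\rho(x)$. If $R(x)\ge0$, put $z=x$. It remains to join $z$ to $y$ with $A\equiv0$. Let $\nu=DR(y)/|DR(y)|$ and $\ell=C|z-y|$ with $C$ large. Follow the polygon with vertices $z$, $z+\ell\nu$, $y+\ell\nu$, $y$ with speed $2\sqrt R$. On the first and last sides, $R$ is at least a constant times the distance to $z$ and to $y$ respectively. On the middle side $R\ge c\ell$. The travel time is therefore $O(\sqrt\ell)$, and the total time tends to zero as $x\to y$. \qed

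\end{document}
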